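# A sharp threshold for the gradient structure of reaction–diffusion equations without uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t-\Delta u+f(u)=h$ on a bounded open set of $\mathbb R^d$, with $f$ continuous and dissipative of growth $|u|^{p-1}$. We determine exactly for which $(d,p,q)$ the condition $h\in L^q$ forces every weak solution to be regular and every bounded complete trajectory to connect equilibria. In that range the global attractor of all weak solutions is compact in $H^1_0\cap L^p$ and equals the unstable set of the equilibria. Outside that range we construct nonconstant time-periodic weak solutions, although the equation is scalar, autonomous and formally a gradient flow.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be a nonempty bounded open set, $p\ge2$ and $h\in H^{-1}(\Omega)$. Consider
$$u_t-\Delta u+f(u)=h,\qquad u|_{\partial\Omega}=0,\tag{1}$$
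where
$$f\in C(\mathbb R),\qquad |f(s)|\le C(1+|s|^{p-1}),\qquad f(s)s\ge c|s|^p-C.\tag{2}$$
Throughout, $c,C$ denote positive constants, $\|\cdot\|$ is the $L^2$ norm, and $Z=H_0^1\cap L^p$.

A *weak solution* is a distributional solution in $L^2(0,T;H^1_0)\cap L^p(0,T;L^p)$ for all $T$. It need not be determined by its initial value. It is *regular* if $u\in L^\infty(\tau,T;Z)$ and $u_t\in L^2(\tau,T;L^2)$ for all $0<\tau<T$. A *complete trajectory* is a weak solution defined for all $t\in\mathbb R$.

Let $\mathfrak R\subset Z$ be the set of equilibria. Let $\Theta$ be the set of values of the complete trajectories that are bounded in $L^2$; this is the global attractor of the weak solutions. As in [8]:

- $M^+(\mathfrak R)$ is the set of values of complete trajectories approaching $\mathfrak R$ in $L^2$ as $t\to-\infty$;
- $M^-(\mathfrak R)$ is the set of values of bounded complete trajectories approaching $\mathfrak R$ as $t\to+\infty$.

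The energy is
$$E(u)=\tfrac12\|\nabla u\|^2+\int_\Omega F(u)-\langle h,u\rangle,\qquad F(s)=\int_0^sf .$$

### Previous results

Under smoothness assumptions that give uniqueness, $\Theta=M^+(\mathfrak R)$ is classical [2].

Kapustyan, Kasyanov and Valero [8] treated (2) for $d=3$, $p=4$, $h\in L^2$ and smooth $\Omega$. They proved $\Theta=\overline{M^-(\mathfrak R)}$. They obtained $\Theta=M^+(\mathfrak R)=M^-(\mathfrak R)$ under an extra uniqueness hypothesis, or after restricting to regular or strong solutions. Weak solutions were treated under additional assumptions in [9]; see also [7] for discontinuous nonlinearities.

The strongest result we know of is due to Caballero, Kalita and Valero [3]. They prove $L^\infty$ estimates for weak solutions by Moser–Alikakos iteration and use them to improve the structure theorems. We have seen only the abstract of [3], so we compare our results with the widest ranges that the two established methods allow.

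- $L^\infty$ estimates for all $h\in L^q$ require $q>d/2$ when $d\ge3$, since equilibria can otherwise be unbounded.
- The Sobolev bound for $\|f(u)\|$ used in [8] requires, when $d\ge3$, that $p\le p_c:=\frac{2d-2}{d-2}$.

Neither method covers $h\in L^2$ with $d\ge4$ and $p>p_c$. We know of no earlier example in which the gradient structure of (1) fails. Irregular weak solutions of gradient flows are known for quasilinear systems [11].

### New results

For $d\ge3$ and $p>p_c$ put
$$q_*=\min\Big\{2,\ \frac{2d(p-1)}{d+4(p-1)}\Big\}.$$
Then $\frac{2d}{d+2}<q_*<\frac d2$.

**Theorem A.** *Assume (2) and*
$$h=h_0-\Delta\varphi\quad\text{with } h_0\in L^2,\ \varphi\in H^1_0\cap L^{2p-2}.\tag{H}$$

1. *Every weak solution is regular, belongs to $C((0,\infty);Z)$, and satisfies*
$$E(u(t))+\int_s^t\|u_t\|^2=E(u(s)),\qquad 0<s\le t.\tag{3}$$
2. *$\Theta$ is invariant and compact in $Z$, and it attracts bounded subsets of $L^2$ in the norm of $Z$.*
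3. *Every weak solution approaches $\mathfrak R$ in $Z$ as $t\to+\infty$. Every bounded complete trajectory also does so as $t\to-\infty$. In particular $\Theta=M^+(\mathfrak R)=M^-(\mathfrak R)$.*

*Condition (H) holds for every $h\in H^{-1}$ if $d\le2$ or $p\le p_c$, and for every $h\in L^{q_*}$ otherwise. In particular it holds for $h\in L^2$, for all $d$ and $p$.*

**Theorem B.** *Let $d\ge3$, $p>p_c$, $1\le q<q_*$ and $\varepsilon_0\in(0,1)$. On every $\Omega$ there are $h\in L^q\cap H^{-1}$ and $f\in C^1(\mathbb R)$, with*
$$\big|f(s)-|s|^{p-2}s\big|\le\varepsilon_0|s|^{p-1},\tag{4}$$
*such that (1) has a time-periodic weak solution $u$ with $u_t\notin L^2(I\times\Omega)$ for every nonempty open interval $I$.*

This solution is nonconstant and lies in $\Theta$, so no strict Lyapunov function exists. The set $\mathfrak R$ is closed in $L^2$: it is bounded in $Z$, which allows passage to the limit in the stationary equation. Hence $u$ does not approach $\mathfrak R$ in either time direction. The two theorems therefore give a complete classification.

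**Corollary.** *Fix $\Omega$, $p\ge2$ and $q\ge1$. The following are equivalent.*

- *For all $f$ satisfying (2) and all $h\in L^q\cap H^{-1}$, every weak solution is regular.*
- *For all such $f,h$, every bounded complete trajectory approaches $\mathfrak R$ as $t\to\pm\infty$.*
- *Either $d\le2$, or $p\le p_c$, or $q\ge q_*$.*

For $d=3$, the cubic growth considered in [8] is thus the largest for which every $h\in H^{-1}$ is allowed. For quintic growth the threshold is $q_*=30/23$.

The sharpness concerns trajectories. We do not decide whether the bare set identity $\Theta=M^+(\mathfrak R)$ can fail below the threshold, since a point of the periodic orbit may also lie on other trajectories.

Section 2 proves Theorem A. Sections 3–6 prove Theorem B. The idea is to build an infinite tree of ever smaller "gears", each driven by its faster children, so that energy enters from a Cantor set.

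## 2. Proof of Theorem A

We first check the assertions about (H). If $d\le2$ or $p\le p_c$, then $H_0^1\subset L^{2p-2}$ and we take $\varphi=(-\Delta)^{-1}h$. If $q_*=2$, take $\varphi=0$. If $q_*<2$, then $1/q_*=1/(2p-2)+2/d$. The function $\varphi=(-\Delta)^{-1}h\in H^1_0$ satisfies $|\varphi|\le C|x|^{2-d}*|h|$ by the maximum principle. It lies in $L^{2p-2}$ by the Hardy–Littlewood–Sobolev inequality.

We use the following standard facts [4, 8]. A weak solution exists for each initial value in $L^2$. (For nonsmooth $\Omega$, freeze $f$ outside $[-n,n]$, solve by Schauder's theorem, and pass to the limit with the Aubin–Lions lemma.) Weak solutions belong to $C([0,\infty);L^2)$, can be translated and concatenated, and satisfy
$$\|u(t)\|^2\le e^{-ct}\|u(0)\|^2+C,\qquad \int_0^T\big(\|\nabla u\|^2+\|u\|_{L^p}^p\big)\le C(\|u(0)\|^2+T).\tag{5}$$
Also $c|s|^p-C\le F(s)\le C(1+|s|^p)$, so $E$ is continuous and coercive on $Z$.

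**Lemma 1.** *If $z_n,z\in Z$, $z_n\to z$ in $L^2$ and $\limsup E(z_n)\le E(z)$, then $z_n\to z$ in $Z$.*

*Proof.* The sequence is bounded in $Z$. Along subsequences it converges weakly in $H^1_0$ and almost everywhere. Both $\|\nabla z_n\|^2$ and $\int F(z_n)$ are lower semicontinuous under this convergence, so the hypothesis forces both to converge to their values at $z$. The first gives strong convergence in $H^1_0$. The second gives $F(z_n)\to F(z)$ in $L^1$ by Scheffé's lemma, and Vitali's theorem then gives convergence in $L^p$. ∎

**Step 1: regularity.** We use a truncation of the classical multiplier $|u|^{p-2}u$ (cf. [10, 12]), applied after subtracting $\varphi$.

Let $u$ be any weak solution with $\|u(0)\|\le R$, and fix $0<\tau<T$. Then $v=u-\varphi$ solves
$$v_t-\Delta v+G=0,\qquad G=f(v+\varphi)-h_0 .$$
Treating $|v|\ge2|\varphi|+2$ and its complement separately, we get from (2)
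$$G\operatorname{sgn}v\ge c|v|^{p-1}-k,\qquad |G|\le C|v|^{p-1}+k,$$
where $k=C(1+|\varphi|^{p-1})+|h_0|\in L^2$.

Let $\beta_n(s)=\min(|s|,n)^{p-1}\operatorname{sgn}s$ and $B_n(s)=\int_0^s\beta_n$. Since $\beta_n$ is Lipschitz, $\beta_n(v)$ is an admissible test function. Mollification in time gives $\langle v_t,\beta_n(v)\rangle=\frac d{dt}\int B_n(v)$. Since $\beta_n'\ge0$,
$$\frac d{dt}\int B_n(v)+\frac c2\int\beta_n(v)^2\le C\|k\|^2.$$
By (5) there is $s_0\in(0,\tau)$ with $\|v(s_0)\|_Z\le C(R,\tau)$. Integrate from $s_0$, use $0\le B_n(s)\le|s|^p/p$, and let $n\to\infty$. This bounds $v$ in $L^{2p-2}$, and hence $G$ in $L^2$, on $(s_0,T)\times\Omega$.

So $v$ is the unique energy solution of a linear heat equation with $L^2$ source and initial value in $H^1_0$. By eigenfunction expansion, $v_t,\Delta v\in L^2(s_0,T;L^2)$, $v\in C([s_0,T];H^1_0)$, and $\frac12\|\nabla v\|^2$ is absolutely continuous with derivative $-(\Delta v,v_t)$.

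For almost every $x$, the function $u(\cdot,x)$ is absolutely continuous. As $f(u)u_t\in L^1$, the function $\int F(u)$ is absolutely continuous with derivative $(f(u),u_t)$. Since
$$E(u)=\tfrac12\|\nabla v\|^2+\int F(u)-(h_0,u)-\tfrac12\|\nabla\varphi\|^2,$$
we obtain (3). Lemma 1 gives continuity in $Z$. We have proved part 1, together with
$$\sup_{[\tau,T]}\|u\|_Z+\int_\tau^T\Big(\|u_t\|^2+\|\Delta(u-\varphi)\|^2+\|u\|_{L^{2p-2}}^{2p-2}\Big)\le C(R,\tau,T).\tag{6}$$

**Step 2: compactness.** Let $u_n$ be weak solutions with bounded initial values. By (6) and the Arzelà–Ascoli theorem, a subsequence converges to some $u$ in $C([\tau,T];L^2)$ for all $0<\tau<T$. For $w=u_n-u_{n'}$,
$$\|\nabla w\|^2\le\|\Delta w\|\,\|w\|,\qquad \|w\|_{L^p}^p\le\|w\|\,\|w\|_{L^{2p-2}}^{p-1}.$$
So the convergence also holds in $L^2(\tau,T;H_0^1)\cap L^p(\tau,T;L^p)$, and $u$ is a weak solution on each $(\tau,\infty)$.

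Along a further subsequence, $u_n(s)\to u(s)$ in $Z$ for almost every $s$. For such $s<t$, (3) gives $\limsup E(u_n(t))\le E(u(s))$. Letting $s\uparrow t$ and using Lemma 1, we get $u_n(t)\to u(t)$ in $Z$ for every $t>0$.

With (5) and a diagonal argument, this yields:

(C) *If $u_n$ are weak solutions on $[-T_n,\infty)$, $T_n\to\infty$, and $\|u_n(-T_n)\|$ is bounded, then a subsequence converges in $Z$, at every time, to a bounded complete trajectory.*

**Step 3: the attractor.** By (5), $\Theta$ is bounded in $L^2$. Thus (C) gives both compactness and attraction in $Z$. Invariance follows from translation and concatenation.

Let $u$ be a weak solution and $t_n\to+\infty$, or let $u$ be a bounded complete trajectory and $t_n\to-\infty$. By (C), a subsequence of $u(t_n+\cdot)$ converges to a complete trajectory $\tilde u$. Since $E(u(\cdot))$ is monotone, $E(\tilde u(\cdot))$ is constant. By (3), $\tilde u$ is an equilibrium.

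This proves the convergence statements and $\Theta\subset M^\pm(\mathfrak R)$. The reverse inclusions hold because the trajectories defining $M^\pm(\mathfrak R)$ are bounded, by (5). ∎

## 3. Parameters and geometry for Theorem B

We may assume $q\ge 2d/(d+2)$, so that $L^q\subset H^{-1}$. Put
$$a=\min\Big\{\frac d{2(p-1)},\frac2{p-2}\Big\},\qquad \gamma=2-a(p-1),\qquad m_*=2a(p-1)=4-2\gamma .$$
Then $m_*\le d$ and $q_*=m_*/(a+2)$. Since $p>p_c$, we have $1<a(p-2)\le2$. Hence
$$\gamma\ge-a,\qquad ap\le2a+2<m_*.\tag{7}$$
Fix $m$ with $\max\{2a+2,\ q(a+2)\}<m<m_*$. For a large odd integer $\lambda$ set
$$b=\lfloor\lambda^{d-m}\rfloor,\qquad N=\lambda^2,\qquad \mu=\lambda^{-(2\gamma+d-2)}.$$
Then $N\equiv1\pmod4$, and
$$b\mu N\ge\tfrac12\lambda^{m_*-m}\to\infty\quad\text{as }\lambda\to\infty.\tag{8}$$

Fix a closed cube $Q\subset\Omega$. Choose maps $S_l(x)=x/\lambda+\text{const}$, $1\le l\le b$, sending $Q$ onto disjoint cubes in its interior. This is possible for large $\lambda$.

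Let $\mathcal W$ be the tree of finite words in $\{1,\dots,b\}$, with tree distance $\operatorname{td}$. The children of $w$ are the words $wl$. Set $S_\emptyset=\mathrm{id}$, $S_{wl}=S_w\circ S_l$, and
$$r_w=\lambda^{-|w|},\qquad D=Q\setminus\bigcup_lS_lQ,\qquad D_w=S_wD.$$
We add $\Omega\setminus Q$ to the root cell $D_\emptyset$. The cells $D_w$ then partition $\Omega\setminus\Sigma$, where $\Sigma$ is a compact null set.

Define $\rho=r_w$ on $D_w$ and $\rho=1$ outside $\Omega$. For $x\in D_w$, the ball $B(x,cr_w)$ avoids $\Sigma$ and meets only cells at tree distance at most one from $w$. Moreover,
$$\int_\Omega\rho^{-s}\le C\sum_k\lambda^{k(s-m)}<\infty\qquad(s<m).\tag{9}$$
This applies to $s=2,\ 2a+2,\ ap,\ 2-2\gamma$ and $q(a+2)$.

## 4. A cooperative network with a periodic trapping region

Given a finite set $\mathcal A$ of types, a *node* is a pair $i=(w,\alpha)\in\mathcal W\times\mathcal A$. We write $|i|=|w|$ and $r_i=r_w$.

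Symmetric weights $J_{ij}$ with $J_{ii}=0$ are *self-similar* if they vanish unless the two words are equal or are parent and child, and if $\mu^{-|w|}J_{(w,\alpha),(w,\beta)}$ and $\mu^{-|w|}J_{(w,\alpha),(wl,\beta)}$ do not depend on $w$.

**Proposition 2.** *For all large odd $\lambda$ there exist a finite set $\mathcal A$, a number $\eta\in(0,1)$, and*

- *self-similar weights $J_{ij}\ge0$,*
- *functions $g_i\in C^1(\mathbb R)$, taken from a finite family, with $\inf g_i'>0$,*
- *smooth $2\pi$-periodic functions $\underline\Xi_\alpha\le\overline\Xi_\alpha$,*

*such that $\underline\xi_i(\theta)=\underline\Xi_\alpha(N^{|i|}\theta)$ and $\overline\xi_i(\theta)=\overline\Xi_\alpha(N^{|i|}\theta)$ satisfy, for all $i=(w,\alpha)$ and all $\theta$,*
$$g_i(\overline\xi_i)\ge\mu^{-|i|}\sum_jJ_{ij}\overline\xi_j+\eta,\qquad g_i(\underline\xi_i)\le\mu^{-|i|}\sum_jJ_{ij}\underline\xi_j-\eta.\tag{10}$$
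*For one type $\alpha_0$ we have $\underline\Xi_{\alpha_0}(0)\ge\frac12$ and $\overline\Xi_{\alpha_0}(\pi)\le-\frac12$.*

*Proof.* **Step 1: one pair of gears.** Define polynomials $P,R$ by
$$P(\cos\theta)=\sin\theta\sin N\theta,\qquad R(\cos\theta)=\sin^2\theta\cos N\theta.$$
On $[-1,1]$ we have $|P|,|R|\le1$ and $|P'|,|R'|\le2N$. For $y,z\in\mathbb R^2$ and $B=5000$ put
$$c_1(y,z)=N^{-1}\big(y_2P(y_1)z_1-R(y_1)z_2\big),\qquad c_2(y,z)=c_1(y_2,y_1,z_2,z_1),$$
$$U(y,z)=\tfrac14(|y|^2-1)^2+\tfrac B2(c_1^2+c_2^2).$$
Let $Y(\theta)=(\cos\theta,\sin\theta)$. On the curve $y=Y(\theta)$, $z=Y(N\theta)$, direct calculation gives
$$c_1=0,\qquad \partial_{y_1}c_1=-\sin\theta+N^{-1}\cos\theta\sin N\theta\cos N\theta .$$
Since $N\equiv1\pmod 4$, replacing $\theta$ by $\pi/2-\theta$ interchanges the indices $1,2$ in both $y$ and $z$. So on this curve $c_2=0$ as well, and
$$\nabla U=0,\qquad \partial_{z_1}^2U\ge0,\qquad \partial^2_{y_1}U\ge2y_1^2+\tfrac B2y_2^2-BN^{-2}.\tag{11}$$
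The same holds with the indices interchanged.

Apart from functions of a single variable, $U$ is a sum of seven products $\kappa A_1(y_1)A_2(y_2)A_3(z_1)A_4(z_2)$. The factors are polynomials, possibly constant, bounded by $1$ on $[-1,1]$. One product is $\frac12y_1^2y_2^2$. In each of the other six, $|\kappa|\le BN^{-2}$, one factor has derivative bounded by $4N$, and the remaining factors have derivatives bounded by $2$.

**Step 2: the tree of gears.** Attach $y^w\in\mathbb R^2$ to each word. Denote the scalar components by $y_\nu$, and write $|\nu|=|w|$. Consider the formal sum
$$\mathcal E=\sum_w\frac{\mu^{|w|}}b\sum_{l=1}^bU(y^w,y^{wl}).$$
Each variable occurs in finitely many terms, so the partial derivatives are well defined. We evaluate them on the path $y^w=Y(N^{|w|}\theta)$, where $\partial_\nu\mathcal E=0$.

List the products in $\mathcal E$ as $\kappa_k\prod_{\nu\in k}A_{k\nu}(y_\nu)$, and put
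$$\mathcal C_\nu=\sum_{k\ni\nu}|\kappa_k|\,|A'_{k\nu}|\sum_{\nu'\in k,\ \nu'\ne\nu}|A'_{k\nu'}|.$$
For a component of $y^w$, the terms involving the children and the parent of $w$ give
$$\mu^{-|\nu|}\mathcal C_\nu\le2|y^w_1y^w_2|+144B\Big(\frac1N+\frac1{b\mu N}\Big).$$
On the unit circle, $2y_1^2+2500y_2^2-96|y_1y_2|\ge1$. By (8) and (11), for large $\lambda$ we have $b\mu N>1$ and
$$\partial_\nu^2\mathcal E-48\,\mathcal C_\nu\ge\tfrac34\mu^{|\nu|}\qquad\text{for all }\nu,\theta.\tag{12}$$
Fix such a $\lambda$. After division by $\mu^{|w|}$, only finitely many local configurations occur. All estimates below are therefore uniform in $w$ and $\theta$.

**Step 3: convex functions of sums.** Polarization gives
$$\kappa A_1A_2A_3A_4=16|\kappa|\sum_{j=1}^4 A_j^2-|\kappa|\sum_{\sigma\in\{\pm1\}^4}G_\sigma(\sigma\cdot A),$$
where $G_\sigma(s)=s^2-\operatorname{sgn}(\kappa)\sigma_1\sigma_2\sigma_3\sigma_4\,s^4/384$. Note that $1\le G_\sigma''\le3$ on $[-5,5]$. With $n=(k,\sigma)$, $\kappa_n=|\kappa_k|$ and $A_{n\nu}=\sigma_\nu A_{k\nu}$, we obtain
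$$\mathcal E=\sum_\nu W_\nu(y_\nu)-\sum_n\kappa_nG_n\Big(\sum_{\nu\in n}A_{n\nu}(y_\nu)\Big)$$
for some polynomials $W_\nu$.

For $\tau_0>0$ let $L_{n\nu}=\big((A_{n\nu}')^2+\tau_0^2\big)^{1/2}$. Write $A_{n\nu}=A^+_{n\nu}-A^-_{n\nu}$, where $(A_{n\nu}^\pm)'=\frac12(L_{n\nu}\pm A'_{n\nu})>0$. On the path define
$$\mathcal D_\nu=W_\nu''-\sum_{n\ni\nu}\kappa_nA_{n\nu}''G_n'-\sum_{n\ni\nu}\kappa_nG_n''L_{n\nu}\sum_{\nu'\in n}L_{n\nu'}.$$
As $\tau_0\to0$, this tends to
$$\partial_\nu^2\mathcal E-\sum_{n\ni\nu}\kappa_nG_n''|A'_{n\nu}|\sum_{\nu'\ne\nu}|A'_{n\nu'}|\ \ge\ \partial_\nu^2\mathcal E-48\,\mathcal C_\nu.$$
By (12), we can fix $\tau_0$ so that $\mathcal D_\nu\ge\frac12\mu^{|\nu|}$.

**Step 4: linear couplings.** Introduce new variables $s_n$ and $x^\pm_{n\nu}$. Those arising from $U(y^w,y^{wl})$ are assigned to the word $w$. For a large $K$ consider the system
$$\begin{aligned}
W_\nu'(y_\nu)+K\sum_{n\ni\nu}\kappa_n(A^+_{n\nu}+A^-_{n\nu})(y_\nu)&=K\sum_{n\ni\nu}\kappa_n(x^+_{n\nu}+x^-_{n\nu}),\\
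K\kappa_n(A_{n\nu}^\pm)^{-1}(x^\pm_{n\nu})&=K\kappa_ny_\nu\pm\kappa_ns_n,\\
\kappa_n(G_n')^{-1}(s_n)&=\kappa_n\sum_{\nu\in n}(x^+_{n\nu}-x^-_{n\nu}).
\end{aligned}\tag{13}$$
Here $G_n'$ is inverted on $[-5,5]$. The right sides define symmetric self-similar weights, of both signs.

We give each variable a $\theta$-dependent interval. With $y_\nu$ on the path and $\delta>0$ small, the endpoints are
$$\overline y_\nu=y_\nu+\delta,\qquad \underline y_\nu=y_\nu-\delta,$$
$$\overline s_n=G_n'\Big(\sum_\nu\big[A_{n\nu}^+(\overline y_\nu)-A_{n\nu}^-(\underline y_\nu)\big]+\delta^2\Big),\qquad
\underline s_n=G_n'\Big(\sum_\nu\big[A_{n\nu}^+(\underline y_\nu)-A_{n\nu}^-(\overline y_\nu)\big]-\delta^2\Big),$$
and, omitting the indices $n,\nu$,
$$\overline x^+=A^+\Big(\overline y+\frac{\overline s+\delta^2}K\Big),\qquad \underline x^+=A^+\Big(\underline y+\frac{\underline s-\delta^2}K\Big),$$
$$\overline x^-=A^-\Big(\overline y+\frac{-\underline s+\delta^2}K\Big),\qquad \underline x^-=A^-\Big(\underline y+\frac{-\overline s-\delta^2}K\Big).$$

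The *upper margin* of an equation is its left side at the upper endpoint, minus the maximum of its right side over the intervals. The *lower margin* is the minimum of the right side, minus the left side at the lower endpoint.

In the second line of (13) both margins equal $\kappa_n\delta^2$. In the third line they are $\kappa_n(\delta^2+O(1/K))$. In the first line the upper margin is
$$W_\nu'(\overline y_\nu)-\sum_{n\ni\nu}\kappa_n\big[(A^+_{n\nu})'(\overline y_\nu)\,\overline s_n-(A^-_{n\nu})'(\overline y_\nu)\,\underline s_n\big]+\mu^{|\nu|}O(\delta^2+1/K).$$
Insert $\overline s_n,\underline s_n=G_n'\pm\delta G_n''\sum_{\nu'}L_{n\nu'}+O(\delta^2)$ and expand in $\delta$. The term of order zero is $\partial_\nu\mathcal E=0$. What remains is
$$\delta\mathcal D_\nu+\mu^{|\nu|}O(\delta^2+1/K).$$
The lower margin has the same expansion.

Choose $\delta<\frac12$ small and then $K$ large. All margins at the word $w$ are then at least $\eta\mu^{|w|}$, for some $\eta\in(0,1)$. For large $K$, each left side of (13) has positive derivative on the relevant compact range. Divide it by $\mu^{|w|}$ and extend it affinely to obtain $g_i$.

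**Step 5: positive weights.** We use the doubling device from monotone systems theory (cf. [6]). Replace each node $i$ by two nodes $(i,\pm)$. The node $(i,+)$ keeps its interval and the function $g_i$. The node $(i,-)$ gets the reflected interval and the function $s\mapsto-g_i(-s)$. Join $(i,\sigma)$ to $(j,\sigma\operatorname{sgn}J_{ij})$ with weight $|J_{ij}|$.

The margin inequalities now become exactly (10). For $\alpha_0$ take the $+$ copy of $y_1^w$, whose interval is $\cos(N^{|w|}\theta)+[-\delta,\delta]$. ∎

From now on $\lambda$ and the network are fixed, and constants may depend on them.

## 5. Realizing the weights by a Schrödinger operator

For a potential $0\le V\le C\rho^{-2}$, let
$$X=\Big\{v\in H^1_0(\Omega):\ \|v\|_X^2:=\int|\nabla v|^2+Vv^2<\infty\Big\}.$$
By (9), $C_c^\infty(\Omega)\subset X$. The operator $H=-\Delta+V:X\to X^*$ is invertible, and $H^{-1}$ preserves positivity.

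Given points $x_\alpha\in\operatorname{int}D$ and $\tau>0$, put, for $i=(w,\alpha)$,
$$x_i=S_wx_\alpha,\qquad B_i=B(x_i,\tau r_i),\qquad \psi_i=r_i^{\gamma+d-2}\frac{1_{B_i}}{|B_i|},\qquad v_i=H^{-1}\psi_i .$$
Also put $[\psi]_\beta=\sup_wr_w^{1-\beta}\|\psi\|_{L^d(D_w)}$. Note that $[\rho^{\beta-2}]_\beta<\infty$.

**Proposition 3.** *For every $\eta'>0$ one can choose $x_\alpha$, $\tau$, $V$ and $\varepsilon\in(0,1)$ with the following properties.*

*(a) The doubled balls $2B_i$ are disjoint and lie in their own cells, and $V=0$ on them. Outside one closed null set, all the functions $V\circ S_w$ are locally constant in $D$. Also, $V$ is constant on $\Omega\setminus Q$.*

*(b) For $\beta\in\{\gamma,\gamma-2\}$ and $\psi\ge0$,*
$$\sum_wH^{-1}(\psi1_{D_w})\le C[\psi]_\beta\,\rho^\beta .$$

*(c) For every node $i$,*
$$\sum_{j\ne i}\sup_{B_i}\big|r_i^{-\gamma}v_j-\varepsilon\mu^{-|i|}J_{ij}\big|\le\varepsilon\eta'.$$

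The proof uses Agmon's weighted estimate [1]. Realizing a graph by tunnelling between potential wells is an idea from spectral geometry; cf. [5].

*Proof.* **Step 1: rooms and gates.** Call $e=\{i,j\}$ an edge if $J_{ij}>0$, and put $r_e=\max(r_i,r_j)$. There are finitely many types of edges. Choose distinct points $x_\alpha\in\operatorname{int}D$.

- For each edge type $\{(w,\alpha),(w,\beta)\}$, draw a polygonal arc from $x_\alpha$ to $x_\beta$.
- For each edge type $\{(w,\alpha),(wl,\beta)\}$, choose its own point $z\in\partial Q$. Draw one polygonal arc from $x_\alpha$ to $S_lz$ and a second from $z$ to $x_\beta$.

Since $d\ge3$ and $\operatorname{int}D$ is connected, these finitely many arcs can be taken simple, disjoint except for common endpoints, and contained in $\operatorname{int}D\setminus\{x_\alpha:\alpha\in\mathcal A\}$ except for their endpoints. Transport them by $S_w$, using $S_{wl}$ for the second arcs. This embeds the graph in $Q\setminus\Sigma$.

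On each edge choose, self-similarly, an interior point of a straight piece lying in the cell of scale $r_e$. Remove the open segment of length $\ell r_e$ centred there, and call it the *gate*. What remains of the graph is a disjoint union of compact stars, one for each node.

The *room* $O_i$ is the closed $\ell r_i/100$-neighbourhood of the star of $i$. Let $\mathcal B_e$ be the ball of radius $10\ell r_e$ about the centre of the gate. For small $\ell$, the rooms are disjoint and each lies in its own cell and the parent cell. The balls $\mathcal B_e$ are also disjoint, and each lies in a single cell. We require $\tau\le\ell/400$.

For parameters $\mathbf k=(k_e)$ with $k_e\in[1,\frac32]$, define
$$n(x)=\begin{cases}0&\text{in the rooms},\\ k_e/(\ell\rho)&\text{in }\mathcal B_e\text{ outside the rooms},\\ 1/(\ell\rho)&\text{elsewhere},\end{cases}\qquad V=M^2n^2.$$
Property (a) holds. We will choose $\ell$, $\tau$, $M$ and $\mathbf k$, in that order.

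**Step 2: the Agmon distance.** The *cost* of a polygonal path in $\mathbb R^d\setminus\Sigma$ is $\int n\,|dx|$. Let $\Lambda(x,y)$ be the infimum of the costs of paths from $x$ to $y$, and let $\Lambda_{ij}=\Lambda(x_i,x_j)$.

For small $\ell$, a path of cost less than $2$ that starts in $D_w$ and runs outside the rooms has length at most $2\lambda\ell r_w$. When $\ell=0$, distinct stars meet only at gate centres, and up to scaling there are finitely many local configurations. So, for small $\ell$, such a path can join two distinct rooms only near the gate of an edge $e$ between them.

Near that gate $\rho=r_e$, and the two rooms are neighbourhoods of collinear segments. The path therefore has length between $0.98\,\ell r_e$ and $2\ell r_e$, and it stays in $\mathcal B_e$. Its cost is at least $0.98k_e$.

Fix such an $\ell$. Splitting an arbitrary path into passages between distinct rooms gives
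$$\Lambda_{ij}\ge0.98k_e\ \text{ if } e=\{i,j\}\text{ is an edge},\qquad \Lambda_{ij}\ge1.96\ \text{ for all other } i\neq j.\tag{14}$$
A path of cost at most $\frac12$ meets at most one room, so the cells of its endpoints are at bounded tree distance. Cutting a path into such pieces gives
$$\Lambda(x,y)\ge c\operatorname{td}(w,w')-C\qquad(x\in D_w,\ y\in D_{w'}).\tag{15}$$

**Step 3: upper bounds.** Let $0\le\psi\in L^d$ vanish outside a set $S\subset D_w$, and let $v=H^{-1}\psi$. Put $\Phi=\min(\Lambda(\cdot,S),L)$ for a constant $L$. By (15), $\Phi$ is constant near $\Sigma$. It is Lipschitz, with $|\nabla\Phi|\le n$ almost everywhere. Testing with $e^{2M\Phi}v$ gives
$$\int|\nabla(e^{M\Phi}v)|^2+\int(V-M^2|\nabla\Phi|^2)e^{2M\Phi}v^2=\int\psi\, e^{M\Phi}v .$$
Apply Sobolev's inequality and let $L\to\infty$. With $2^*=2d/(d-2)$,
$$\|e^{M\Lambda(\cdot,S)}v\|_{L^{2^*}}\le C\|\psi\|_{L^{2d/(d+2)}}\le Cr_w^{d/2}\|\psi\|_{L^d}.\tag{16}$$

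The extension of $v\ge0$ by zero satisfies $-\Delta v\le\psi$ in $\mathbb R^d$. Hence
$$v(x)\le CR^{-(d-2)/2}\|v\|_{L^{2^*}(B(x,R))}+CR\|\psi\|_{L^d(B(x,R))}.$$
Take $x\in D_{w'}$ and $R=cr_{w'}$, and write $t=\operatorname{td}(w,w')$. By (15) and (16),
$$v(x)\le C_M\,r_w\|\psi\|_{L^d}\,\lambda^{dt}e^{-cMt},$$
with $c$ independent of $M$. At most $(b+1)^t$ words lie at distance $t$ from $w'$, and $r_w^\beta\le\lambda^{|\beta|t}r_{w'}^\beta$. Summing over $w$ proves (b) for all large $M$.

For $j\ne i$, the function $v_j$ is harmonic on $2B_i$. So (16) with $S=B_j$ gives
$$r_i^{-\gamma}\sup_{B_i}v_j\le C\,(r_j/r_i)^{\gamma+(d-2)/2}\,e^{-M\Lambda_{ij}},\tag{17}$$
with $C$ independent of $M$ and $\mathbf k$.

**Step 4: a lower bound.** Let $e=\{i,j\}$ be an edge with $k_e=1$. Comparison with the Dirichlet problem in $2B_j$ gives $v_j\ge cr_j^\gamma$ on $B_j$.

If $V\le\kappa^2$ on a ball $B(x,R)\subset\Omega\setminus\Sigma$, then $\Delta v_j\le\kappa^2v_j$ there. The differential inequality for spherical means then gives
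$$v_j(x)\ge e^{-\kappa R}\,\frac1{|B(x,R)|}\int_{B(x,R)}v_j .$$
We use this to propagate the lower bound along a chain of balls of radius $r=\tau\min(r_i,r_j)$, centred on the edge from $x_j$ to $x_i$.

- Inside the two stars, take steps of length at most $r$, with $R=3r$ and $\kappa=0$.
- Cross the gate in one step, with $R=1.1\,\ell r_e$ and $\kappa=M/(\ell r_e)$.

The number of steps and the volume ratios are bounded independently of $M$ and $e$. Since $J_{ij}$ is comparable to $\mu^{|i|}=r_i^{2\gamma+d-2}$, we obtain
$$\int\psi_iv_j\ge c\,e^{-1.1M}J_{ij}\qquad\text{if }k_e=1.$$
On the other hand, (14) and (17) give
$$\int\psi_iv_j\le Ce^{-1.47M}J_{ij}\qquad\text{if }k_e=\tfrac32.$$
Both estimates hold whatever the other coordinates of $\mathbf k$ are.

**Step 5: tuning.** Put $\varepsilon=e^{-1.3M}$. For an edge $e=\{i,j\}$ define
$$\Psi_e(\mathbf k)=\frac1{\varepsilon J_{ij}}\int\psi_iv_j-1.$$
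This is symmetric in $i,j$. For large $M$, it is positive when $k_e=1$ and negative when $k_e=\frac32$.

Each $\Psi_e$ is continuous in the product topology. Indeed, any two of our potentials $V,\tilde V$ are comparable, so $\|v_j-\tilde v_j\|_X^2\le C\int|V-\tilde V|v_j^2$, and dominated convergence applies.

Consider the map that replaces each $k_e$ by the point of $[1,\frac32]$ nearest to $k_e+\Psi_e(\mathbf k)$. By the Schauder–Tychonoff theorem it has a fixed point. The signs at the endpoints force $\Psi_e=0$ there for every $e$.

Thus, for each edge $\{i,j\}$, the mean of $r_i^{-\gamma}v_j$ on $B_i$ is exactly $\varepsilon\mu^{-|i|}J_{ij}$. The function $v_j$ is positive and harmonic on $B(x_i,\ell r_i/100)$. By Harnack's inequality, on $B_i$ it equals its mean times $1+O(\tau/\ell)$. Degrees are bounded, so the neighbours of $i$ contribute at most $C\varepsilon\tau/\ell$ to the sum in (c), with $C$ independent of $\tau$ and $M$. Fix $\tau$ so that this is at most $\varepsilon\eta'/2$.

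By (14), (15) and (17), the other nodes contribute at most
$$\sum_{t\ge0}C^{t+1}e^{-M\max(1.96,\ ct-C)}=O(e^{-1.96M}).$$
For large $M$ this is at most $\varepsilon\eta'/2$, which proves (c). ∎

We record one consequence of (b). Let $\psi$ be the restriction of $\rho^{\gamma-2}$ to finitely many cells. Then $\|\psi\|_{X^*}^2=\int\psi H^{-1}\psi\le C\int\rho^{2\gamma-2}$, which is finite by (9). Monotone convergence gives
$$\int\rho^{\gamma-2}|v|\le C\|v\|_X\qquad(v\in X).\tag{18}$$
So functions bounded by $C\rho^{\gamma-2}$ belong to $X^*$. For a sequence with a common bound of this form, almost everywhere convergence implies weak convergence in $X^*$. In particular, $H^{-1}$ may be applied to such functions cell by cell.

## 6. Proof of Theorem B

Apply Proposition 3 with $\eta'$ so small that $\eta'|\overline\xi_j|$ and $\eta'|\underline\xi_j|$ are at most $\eta/2$ for all $j$ and $\theta$.

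### Step 1: barriers for an $x$-dependent nonlinearity

For $x\in B_i$, let $T_i(x,\cdot)$ be the inverse of the increasing bijection
$$s\mapsto r_i^{-\gamma}v_i(x)\,s+\varepsilon g_i(s).$$
Define
$$\mathcal N(x,v)=\sum_i\psi_i(x)\,T_i(x,r_i^{-\gamma}v),\qquad \Gamma(x,v)=V(x)v-\mathcal N(x,v).$$
The function $\mathcal N$ is nondecreasing in $v$. Put
$$\overline v(\theta)=\sum_j\overline\xi_j(\theta)v_j,\qquad \underline v(\theta)=\sum_j\underline\xi_j(\theta)v_j.$$
Then $\underline v\le\overline v$. Since $N^{|j|}=r_j^{-2}$, Proposition 3(b) provides constants $A,C_0$ with
$$|\overline v|,|\underline v|\le(A-1)\rho^\gamma,\qquad |\partial_\theta\overline v|,|\partial_\theta\underline v|\le C_0\rho^{\gamma-2}.\tag{19}$$
By (18), both functions are bounded in $X$ and their $\theta$-derivatives are bounded in $X^*$. Moreover $H\overline v=\sum\overline\xi_j\psi_j$ and $H\underline v=\sum\underline\xi_j\psi_j$.

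Suppose that $0\le\zeta\le\frac12\varepsilon\eta\rho^\gamma$. On $B_i$, Proposition 3(c) and (10) give
$$\begin{aligned}
r_i^{-\gamma}(\overline v+\zeta)&\le r_i^{-\gamma}v_i\,\overline\xi_i+\varepsilon g_i(\overline\xi_i),\\
r_i^{-\gamma}(\underline v-\zeta)&\ge r_i^{-\gamma}v_i\,\underline\xi_i+\varepsilon g_i(\underline\xi_i).
\end{aligned}\tag{20}$$
Applying $T_i$, we obtain on all of $\Omega$
$$\mathcal N(x,\overline v+\zeta)\le H\overline v,\qquad \mathcal N(x,\underline v-\zeta)\ge H\underline v.\tag{21}$$

### Step 2: removing the dependence on $x$

We encode the position $x$ in the height of a function $\varphi$ that is constant on many small cubes.

**Lemma 4.** *For every $\delta>0$ there exist $f\in C^1(\mathbb R)$ satisfying (4), a function $0\le\varphi\in Z$ with $\Delta\varphi,\varphi^{p-1}\in L^q$, and a function $0\le\omega\le C_\delta\rho^{\gamma-2}$ with $[\omega]_\gamma\le\delta$, such that for almost every $x$,*
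$$\big|f(\varphi(x)+v)-\varphi(x)^{p-1}-\Gamma(x,v)\big|\le\omega(x)\qquad\text{whenever }|v|\le A\rho(x)^\gamma.\tag{22}$$

*Proof.* For $x\in D$ and $|s|\le A$ put $\Gamma_w(x,s)=r_w^{2-\gamma}\Gamma(S_wx,r_w^\gamma s)$. For the root, we use $D_\emptyset$ in place of $D$, with its own cubes and cutoffs below.

These functions are uniformly bounded and uniformly Lipschitz in $s$, because $\inf g_i'>0$. Outside one closed null set they are locally equicontinuous in $x$, uniformly in $w$ and $s$. This follows from Proposition 3(a) and the interior gradient estimate for $-\Delta v_i=\psi_i$ in $2B_i$, where $0\le v_i\le Cr_i^\gamma$.

Fix $\delta_1>0$. By the Arzelà–Ascoli and Weierstrass theorems, there are polynomials $P_1,\dots,P_n$ such that every $\Gamma_w(x,\cdot)$ is within $\delta_1$ of one of them on $[-A,A]$. For a large $L$ put $c_\iota=L+4A\iota$, and consider the windows
$$\lambda^{ak}c_\iota+\lambda^{-\gamma k}\big[-\tfrac32A,\tfrac32A\big],\qquad k\ge0,\quad 1\le\iota\le n.$$
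By (7), $\lambda^{-\gamma k}\le\lambda^{ak}$. So for large $L$ the windows with index $k$ are disjoint and lie in $(\lambda^{ak}L,\lambda^{a(k+1)}L)$.

Let $f(s)=|s|^{p-2}s$ outside the windows. For $|s|\le A$ set
$$f(\lambda^{ak}c_\iota+\lambda^{-\gamma k}s)=\lambda^{(2-\gamma)k}\big(c_\iota^{p-1}+P_\iota(s)\big).$$
On the rest of each window, interpolate between the two formulas with a smooth cutoff taking values in $[0,1]$. Then $f\in C^1(\mathbb R)$. Since $2-\gamma=a(p-1)$, the ratio of the two formulas is
$$\frac{c_\iota^{p-1}+P_\iota(s)}{(c_\iota+\lambda^{-(a+\gamma)k}s)^{p-1}}.$$
This tends to $1$ as $L\to\infty$, uniformly over all windows. Fix $L$ so that (4) holds.

Next choose finitely many disjoint closed cubes $K_l\subset\operatorname{int}D$ that cover $D$ up to measure $\delta_2$, and on each of which every $\Gamma_w(\cdot,s)$ oscillates by at most $\delta_1$. Choose $\iota(w,l)$ with $|\Gamma_w-P_{\iota(w,l)}|\le2\delta_1$ on $K_l\times[-A,A]$. Take cutoffs $\chi_l\in C_c^\infty(\operatorname{int}D;[0,1])$ with disjoint supports and $\chi_l=1$ on $K_l$. Define
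$$\varphi(S_wx)=r_w^{-a}\sum_lc_{\iota(w,l)}\chi_l(x).$$

On $S_wK_l$, the left side of (22) is at most $2\delta_1r_w^{\gamma-2}$. On the rest of $D_w$ it is at most $C_Lr_w^{\gamma-2}$, by (4) and (7), with $C_L$ independent of the cubes. Let $\omega$ be given by these two bounds. Then $[\omega]_\gamma\le C\delta_1+C_L\delta_2^{1/d}$. Choosing $\delta_1$ first and $\delta_2$ last makes this at most $\delta$.

Finally, $\varphi$ is a sum of $C_c^\infty$ functions with disjoint supports, and
$$\varphi\le C\rho^{-a},\qquad|\nabla\varphi|\le C\rho^{-a-1},\qquad|\Delta\varphi|+\varphi^{p-1}\le C\rho^{-a-2}.$$
By (9), the sum converges in $Z$, the sum of the Laplacians converges in $L^q$, and $\varphi^{p-1}\in L^q$. ∎

### Step 3: the periodic solution

Take $f,\varphi,\omega$ from Lemma 4. For a frequency $\sigma>0$ put
$$h=-\Delta\varphi+\varphi^{p-1}\in L^q,\qquad \zeta=H^{-1}\big(\omega+\sigma C_0\rho^{\gamma-2}\big).$$
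By Proposition 3(b), $0\le\zeta\le C(\delta+\sigma)\rho^\gamma$, with $C$ independent of $\delta$ and $\sigma$. Fix $\delta$ and $\sigma$ so that $\zeta\le\frac12\varepsilon\eta\rho^\gamma$.

The functions
$$v^+(t)=\overline v(\sigma t)+\zeta,\qquad v^-(t)=\underline v(\sigma t)-\zeta$$
have period $T=2\pi/\sigma$. They satisfy $v^-\le v^+$ and $|v^\pm|\le A\rho^\gamma$. By (19) and (21),
$$(\partial_t+H)v^+\ge\mathcal N(x,v^+)+\omega,\qquad (\partial_t+H)v^-\le\mathcal N(x,v^-)-\omega.\tag{23}$$

Let $\mathcal K$ be the set of $v\in L^2((\mathbb R/T\mathbb Z)\times\Omega)$ with $v^-\le v\le v^+$. It is nonempty, closed and convex. For $v\in\mathcal K$ put
$$\mathcal F(v)=Vv-f(\varphi+v)+\varphi^{p-1}.$$
By (22), $|\mathcal F(v)-\mathcal N(x,v)|\le\omega$. In particular $|\mathcal F(v)|\le C\rho^{\gamma-2}$.

By (18) and the coercivity of $H$, the equation $(\partial_t+H)z=\mathcal F(v)$ has a unique $T$-periodic solution $z=\mathcal Tv$ in $L^2(X)\cap H^1(X^*)$. Its norm in this space is bounded independently of $v$. The map $\mathcal T$ has three properties.

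- **It preserves $\mathcal K$.** By (23) and the monotonicity of $\mathcal N$, we have $(\partial_t+H)(z-v^+)\le0$. Testing with $(z-v^+)_+$ over one period gives $z\le v^+$. Likewise $z\ge v^-$.
- **Its image is relatively compact.** This is the Aubin–Lions lemma, since $X$ embeds compactly in $L^2$.
- **It is continuous.** If $v_n\to v$ in $\mathcal K$, then $\mathcal F(v_n)\to\mathcal F(v)$ almost everywhere along subsequences. By (18) and dominated convergence, the convergence is weak in $L^2(X^*)$. Compactness then gives $\mathcal Tv_n\to\mathcal Tv$.

Schauder's theorem provides a fixed point $v$. Put $u=\varphi+v$. Then $u\in L^2_{\rm loc}(\mathbb R;H_0^1)$. Also $u\in L^\infty(\mathbb R;L^p)$, because $|v|\le A\rho^{-a}$. Since $C_c^\infty(\Omega)\subset X$, we have in the sense of distributions
$$u_t-\Delta u+f(u)=-\Delta\varphi+\varphi^{p-1}=h .$$
So $u$ is a $T$-periodic weak solution of (1).

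### Step 4: the solution is not regular on any time interval

Since $v\in C(\mathbb R;L^2)$, the bounds $v^-\le v\le v^+$ hold at every time. Let $i=(w,\alpha_0)$ with $|w|=k$. By (20), $v_i\ge0$ and the choice of $\alpha_0$, on $B_i$ we have
$$v(t)\ge\varepsilon g_i(\tfrac12)\,r_i^\gamma\ \text{ if }N^k\sigma t\in2\pi\mathbb Z,\qquad v(t)\le\varepsilon g_i(-\tfrac12)\,r_i^\gamma\ \text{ if }N^k\sigma t\in\pi+2\pi\mathbb Z.$$
Thus, on each of $b^k$ disjoint balls of volume $c\lambda^{-dk}$, the solution changes by at least $c\lambda^{-\gamma k}$ between consecutive multiples of $\pi/(\sigma N^k)$.

For large $k$, a given open interval $I$ contains at least $cN^k$ of these time steps. If $u_t\in L^2(I\times\Omega)$, the Cauchy–Schwarz inequality on each step gives
$$\int_I\|u_t\|^2\ge c\,b^kN^{2k}\lambda^{-(2\gamma+d)k}=c\,(b\mu N)^k$$
for all large $k$. This is impossible, since $b\mu N>1$. Hence $u_t\notin L^2(I\times\Omega)$, and Theorem B is proved. ∎
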